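\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CT}{CT}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{center}
{\Large\bf Two new extremal even unimodular lattices of dimension 48
and the automorphisms of such lattices}
\end{center}
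\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\sc Abstract.}
{\small We construct a fifth and a sixth extremal even unimodular lattice of
dimension 48. They are invariant under $2.\Sym_7$ and $C_3\times 2.\Alt_7$,
and their minimum is determined without a computer. We deduce the exact list
of types of automorphisms of prime order of extremal lattices in this
dimension. Nebe's classification of the lattices with an automorphism of order
$m$, $\varphi(m)>24$, is extended to $\varphi(m)>16$ and, apart from three
characteristic polynomials, to $\varphi(m)>12$. For $\varphi(m)=12$ one of the
new lattices appears.}

\section{Introduction}

An even unimodular lattice of dimension 48 has minimum at most 6, and it is
called \emph{extremal} if its minimum is 6. Four such lattices have been found
so far: $P_{48p}$ and $P_{48q}$ (see \cite{SPLAG}), $P_{48n}$ \cite{cyclo} and
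$P_{48m}$ \cite{N14}; see also the recent paper \cite{DSW}.

In \cite{N13} Nebe began to classify these lattices by their automorphisms.
Her main theorem says that an extremal lattice $L$ with an automorphism
$\sigma$ of order $m$, $\varphi(m)>24$, is $P_{48p}$, $P_{48q}$ or $P_{48n}$.
Kirschmer and Nebe \cite{KN} treated the \emph{semilarge} automorphisms: if
$\varphi(m)>12$ and the cyclotomic polynomial $\Phi_m$ has multiplicity two in
the characteristic polynomial of $\sigma$, then $L$ is one of the four known
lattices. Both results start from the automorphisms of prime order $p$. Such an
automorphism has \emph{type} $p$-$(z,d)$-$s$ if its fixed lattice has dimension
$d=48-z(p-1)$ and determinant $p^s$. The table in \cite[Section 2]{N14} leaves
sixteen types for $\sigma\neq-1$. Eleven of them occur for the known lattices,
and the other five remained open.

Three of the open types turn out to occur, and they lead to new lattices.

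\begin{theorem}\label{new}
There are extremal even unimodular lattices $L_1$ and $L_2$ of dimension $48$
with
$$2.\Sym_7\leq\Aut(L_1)\quad\mbox{and}\quad C_3\times2.\Alt_7\leq\Aut(L_2).$$
The lattices $P_{48p}$, $P_{48q}$, $P_{48n}$, $P_{48m}$, $L_1$, $L_2$ are
pairwise non-isometric.
\end{theorem}

\begin{theorem}\label{types}
The types of the automorphisms $\sigma\neq-1$ of prime order of extremal even
unimodular lattices of dimension $48$ are exactly the following fourteen:
\begin{center}
$47$-$(1,2)$-$1$, \ $23$-$(2,4)$-$2$, \ $13$-$(4,0)$-$0$, \ $11$-$(4,8)$-$4$, \
$7$-$(8,0)$-$0$, \ $7$-$(7,6)$-$5$,\\
$5$-$(12,0)$-$0$, \ $5$-$(10,8)$-$8$, \ $5$-$(8,16)$-$8$,\\
$3$-$(24,0)$-$0$, \ $3$-$(20,8)$-$8$, \ $3$-$(16,16)$-$16$, \
$3$-$(15,18)$-$15$, \ $2$-$(24,24)$-$24$.
\end{center}
\end{theorem}

Combined with the computations in \cite{N13}, \cite{N14} and \cite{KN}, this
gives the following extension of Nebe's theorem.

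\begin{theorem}\label{order}
Let $L$ be an extremal even unimodular lattice of dimension $48$ and let
$\sigma\in\Aut(L)$ have order $m$. Then $L$ is isometric to $P_{48p}$,
$P_{48q}$, $P_{48n}$ or $P_{48m}$ if
\begin{itemize}
\item $\varphi(m)>16$, or
\item $\varphi(m)>12$ and the characteristic polynomial of $\sigma$ is none of
$\Phi_{40}^3$, $\Phi_{48}^3$, $\Phi_{60}^3$.
\end{itemize}
The bound $12$ cannot be lowered, since $L_2$ has an automorphism of order $21$
with characteristic polynomial $\Phi_{21}^3\Phi_7\Phi_3^2\Phi_1^2$.
\end{theorem}

We do not decide whether the three excepted polynomials give further lattices,
and we do not determine the full automorphism groups of $L_1$ and $L_2$.

Section \ref{theta} contains the facts on theta series that we need. In Section
\ref{constr} we glue $\sqrt3E_8$ to two 40-dimensional lattices and prove
Theorem \ref{new}. The construction starts from the action of $2.\Alt_7$ on
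$E_8$, which Bachoc and Nebe \cite{BN} used for extremal lattices of dimension
80. The idea of certifying a minimum by comparing a list of short vectors with
a coefficient of the theta series goes back to Elkies; see Stehl\'e and Watkins
\cite{SW}. The classification of finite simple groups is needed only to
distinguish the lattices. Sections \ref{prime} and \ref{given} prove Theorems
\ref{types} and \ref{order}.

\section{Theta series of $p$-elementary lattices}\label{theta}

We write $Q(x)=\frac12(x,x)$, so an even unimodular lattice of dimension 48 is
extremal if $Q\geq3$ on its non-zero vectors. Let $K$ be an even lattice of
dimension $2f$ and determinant $p^s$ with $pK^\#\subseteq K$, where $p$ is an
odd prime. Then $K'=\sqrt pK^\#$ is even, and $\theta_K=\sum_{x\in K}q^{Q(x)}$
and $\theta_{K'}$ are modular forms of weight $f$ for $\Gamma_0(p)$ with a real
character. Let $\CT$ denote the constant term of a $q$-series. The next lemma
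is Siegel's residue argument \cite{Siegel} in level $p$.

\begin{lemma}\label{residue}
Let $F$ be a modular form of weight $2-f$ for $\Gamma_0(p)$ with the character
of $\theta_{K'}$ and with poles only at the cusps. Write
$F(-1/p\tau)=(\tau/i)^{2-f}F^*(\tau)$. Then
$$\CT(\theta_{K'}F)=p^{s/2-1}\CT(\theta_KF^*).$$
\end{lemma}

\begin{proof}
We have $\theta_{K'}(-1/p\tau)=p^{s/2}(\tau/i)^f\theta_K(\tau)$. So
$\tau\mapsto-1/p\tau$ transforms the differential $\theta_{K'}F\,d\tau$ on
$X_0(p)$ into $-p^{s/2-1}\theta_KF^*d\tau$. Its residues at the two cusps add
up to zero.
\end{proof}

We apply this to $\eta_{a,b}(\tau)=\eta(\tau)^a\eta(p\tau)^b$, for which
$\eta_{a,b}^*=p^{a/2}\eta_{b,a}$.

\begin{cor}\label{count}
Let $K$ be an even $3$-elementary lattice of dimension $40$, determinant $3^8$
and minimum $\geq6$. Then $Q\geq5/3$ on $K^\#\setminus\{0\}$, with equality for
exactly $30240$ vectors.
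\end{cor}

\begin{proof}
Let $b_n$ be the number of $w\in K^\#$ with $Q(w)=n/3$. From
$$\eta_{-6,-30}=q^{-4}(1+6q+27q^2+128q^3+495q^4+\dots),\quad
\eta_{-30,-6}=q^{-2}(1+30q+495q^2+\dots)$$
we get $b_4+6b_3+27b_2+128b_1=0$, so $b_1=\dots=b_4=0$. The constant term of
$\eta_{6,-42}=q^{-5}+\dots$ is $378$, and $\eta_{-42,6}=q^{-1}+42+\dots$. Hence
$b_5+378=3^6\cdot42$.
\end{proof}

\begin{cor}\label{nofix}
There is no even $3$-elementary lattice of minimum $\geq6$ that has dimension
$22$ and determinant $3^{13}$, or dimension $20$ and determinant $3^{14}$.
\end{cor}

\begin{proof}
Let $\dim K=22$, $\theta_K=\sum a_nq^n$ and $\theta_{K'}=\sum b_nq^n$. Lemma
\ref{residue} for $F=\eta_{-15,-3}$ reads
$$b_1+15=3^{(s-17)/2}(9+3a_1+a_2).$$
In the first case the right hand side is 1. In the second case let $K$ be the
orthogonal sum of the given lattice and $A_2$. Then $s=15$, $a_1=6$, $a_2=0$,
and the right hand side is 9. Both values contradict $b_1\geq0$.
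\end{proof}

\section{Two extremal even unimodular lattices of dimension 48}\label{constr}

\subsection{A double cover of $\Sym_7$ acting on $E_8$}

Let $V=\Q^9/\Q(1,\dots,1)$, with coordinates $n=(n_0,\dots,n_6;n_P,n_M)$
indexed by $\F_7\cup\{P,M\}$ and inner product
$$(n,n')=\sum n_un'_u-\tfrac19\Big(\sum n_u\Big)\Big(\sum n'_u\Big).$$
The integral vectors with coordinate sum divisible by 3 form a lattice
$E\cong E_8$. Its roots are the vectors $e_u-e_v$ and $\pm[uvw]$, where
$[uvw]=e_u+e_v+e_w$ and the indices are distinct.

Put $A=\{1,2,4,P\}$, $B=\{6,5,3,M\}$, $e_A=\sum_{a\in A}e_a$ and
$e_B=\sum_{b\in B}e_b$. Let $u\mapsto\bar u$ act as $-1$ on $\F_7$ and
interchange $P$ and $M$. Define an endomorphism $\Gamma_0$ of $V$ by
$$\Gamma_0e_0=\tfrac13(e_B-e_A),\qquad
\Gamma_0(e_0-e_a)=e_B-e_{\bar a},\qquad
\Gamma_0(e_0-e_b)=e_{\bar b}-e_A$$
for $a\in A$ and $b\in B$. This respects the relation $\sum e_u=0$. For
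$i\in\F_7$ let $\Gamma_i$ be the conjugate of $\Gamma_0$ under the coordinate
shift $e_j\mapsto e_{j+i}$, which fixes $e_P$ and $e_M$.

\begin{lemma}\label{clifford}
The $\Gamma_i$ are skew-symmetric, preserve $E$, and satisfy $\Gamma_i^2=-1$
and $\Gamma_i\Gamma_j+\Gamma_j\Gamma_i=-1$ for $i\neq j$.
\end{lemma}

\begin{proof}
One reads off $(\Gamma_0e_u,e_v)=-(e_u,\Gamma_0e_v)$ from the definition. The
lattice $E$ is generated by $3e_0$ and the eight roots $e_0-e_u$, so it is
preserved. These roots have pairwise inner product 1, and so do their images.
Hence $\Gamma_0$ is an isometry and $\Gamma_0^2=-1$.

The last relation says that $\Gamma_i-\Gamma_j$ is an isometry. The coordinate
permutations $j\mapsto2^kj+i$ permute the 21 pairs $\{\Gamma_i,\Gamma_j\}$
transitively, so it is enough to consider $\Gamma_0-\Gamma_1$. For
$u=0,2,3,4,5,6,P,M$ it maps $e_1-e_u$ to
$$e_P-e_M,\ \ -[45M],\ \ e_6-e_M,\ \ [26P],\ \ e_2-e_M,\ \ -[34M],\ \ -[04M],\ \ -[14M].$$
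These are again roots with pairwise inner product 1.
\end{proof}

Put $\lambda=-\frac12\sum_i\Gamma_i$. Then $\lambda^2=-7$ and
$\lambda\Gamma_i+\Gamma_i\lambda=4$. Summing the defining formulas gives, with
$t=\frac13\sum_un_u$ and the Legendre symbol,
$$(\lambda n)_k=\sum_{j\in\F_7}\Big(\frac{k-j}7\Big)n_j\ \ (k\in\F_7),\qquad
(\lambda n)_P=3n_M-t,\qquad(\lambda n)_M=t-3n_P.$$
So $\lambda E\subseteq E$. For $n\in E$ all nine coordinates of $n+\lambda n$
have the same parity, so $\frac12(1+\lambda)$ also preserves $E$.

The maps $\gamma_i=\Gamma_i+\frac27\lambda$ have sum zero. By Lemma
\ref{clifford}, a sum of $k$ distinct $\gamma_i$ multiplies $Q$ by $k(7-k)/14$.

Lemma \ref{clifford} also shows that $v\mapsto\sum v_i\Gamma_i$ makes
$\R\otimes V$ the spin module for the Clifford algebra of the root lattice
$A_6\subset\Z^7$. So the maps $\Gamma_i-\Gamma_j$ generate a double cover
$\tilde G=2.\Sym_7\leq\Aut(E)$, in which $\Gamma_i-\Gamma_j$ lies over the
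transposition $(i\,j)$. For $g\in\tilde G$ we have
$$g\Gamma_ig^{-1}=\sgn(g)\Gamma_{g(i)},\qquad g\lambda g^{-1}=\sgn(g)\lambda.$$
Let $G=2.\Alt_7$ be the even part of $\tilde G$, of order 5040. We use two
standard facts on the spin representation (see \cite{ATLAS}).
\begin{itemize}
\item Lifts of transpositions and of double transpositions have square $-1$.
\item The elements of odd order with cycle type $3$, $3^2$, $5$, $7$ have trace
$-4$, $2$, $-2$, $1$ on $V$. In particular those of type $3$ and $5$ have no
eigenvalue 1.
\end{itemize}
Thus the stabiliser in $G$ of a root has order dividing 21, and $G$ is
transitive on the 240 roots.

Distinct roots are incongruent modulo $3E$. Let $R\subset E/3E$ be the set of
their classes. If $n+3E\in R$, then the nine coordinates of $n$ take exactly
two values modulo 3. Since $\lambda(e_P-e_M)=-3(e_P+e_M)$, transitivity gives
\begin{equation}\label{disjoint}
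R\cap\lambda R=\emptyset .
\end{equation}

\subsection{The construction}

Let $\Omega=E^7\subset V^7$. We call the components $x_0,\dots,x_6$ of
$x\in V^7$ its \emph{blocks}. The group $\tilde G$ acts by $(gx)_{g(i)}=gx_i$.
The maps $\lambda x=(\lambda x_i)_i$ and $\Gamma x=(\Gamma_ix_i)_i$ generate a
definite quaternion algebra $D$ that commutes with $G$. Define linear maps
$V^7\to V$ by
$$S(x)=\sum x_i,\qquad \Psi(x)=\sum\Gamma_ix_i,\qquad
\mu(x)=\sum\gamma_ix_i,\qquad \nu=\lambda\mu=\lambda\Psi-2S .$$
Then $\nu(\Omega)\subseteq E$ and $\nu(gx)=g\nu(x)$ for $g\in\tilde G$. The
space
$$W=\ker S\cap\ker\Psi=\ker S\cap\ker\mu$$
has dimension 40 and is invariant under $\tilde G$ and $D$. Since
$\Gamma_i-\Gamma_j$ is invertible,
\begin{equation}\label{three}
\mbox{a non-zero vector of $W$ has at least three non-zero blocks.}
\end{equation}
The adjoints $a\mapsto(a)_i$ and $b\mapsto(-\gamma_ib)_i$ of $S$ and $\mu$ have
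orthogonal images and multiply $Q$ by 7 and 3. So the orthogonal projection
$\pr$ onto $W$ satisfies
\begin{equation}\label{proj}
\pr(x)_i=x_i-\tfrac17S(x)+\tfrac13\gamma_i\mu(x),\qquad
Q(\pr x)=Q(x)-\tfrac17Q(S(x))-\tfrac1{21}Q(\nu(x)).
\end{equation}

\begin{definition}
Let
$$\Omega_1=\{x\in\Omega\mid S(x)\in\lambda E\},\qquad
\Omega_2=\{x\in\Omega\mid S(x)+\Psi(x)\in\lambda E\}.$$
For $k=1,2$ put $X_k=\pr(\Omega_k)$, $I_k=X_k^\#=W\cap\Omega_k^\#$ and
$$L_k=\Big\{\big(\pr x,\tfrac1{\sqrt3}y\big)\ \Big|\ x\in\Omega_k,\ y\in\nu(x)+3E\Big\}
\subset\R\otimes(W\perp V).$$
\end{definition}

\begin{prop}\label{unimod}
The lattice $L_k$ is even and unimodular of dimension $48$. The rule
$\cl(\pr x)=\nu(x)+3E$ defines an epimorphism $\cl:X_k\to E/3E$ with kernel
$I_k$. In particular $I_k$ is even and $3$-elementary of determinant $3^8$.
\end{prop}

\begin{proof}
The lattice $\Omega\cap W^\perp$ consists of the vectors $x=(a+\Gamma_ib)_i$
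with $a,b\in E$. For these
$$S(x)=7a-2\lambda b,\qquad\Psi(x)=-2\lambda a-7b,\qquad\nu(x)=-3\lambda b.$$
So $\cl$ is well defined, and $\Omega\cap W^\perp$ is contained in $\Omega_k$
and has determinant $\det(49+4\lambda^2)=21^8$. As $1+\Gamma_0$ is invertible
modulo 7, both $\Omega_k$ have index $7^4$ in $\Omega$. Hence
$\det X_k=7^8/21^8=3^{-8}$. The vectors $(7a,-7a,0,\dots,0)$ show that $\cl$ is
onto. So $L_k$ has index $3^8$ in $X_k\perp\frac1{\sqrt3}E$, and $\det L_k=1$.

For $x\in\Omega_k$ the number $(\lambda\Psi(x),S(x))$ is divisible by 7, and
hence so is
$$Q(\nu(x))+3Q(S(x))=7Q(\Psi(x))+7Q(S(x))-2(\lambda\Psi(x),S(x)).$$
By (\ref{proj}), $3Q(\pr x)$ is an integer congruent to $-Q(\nu(x))$ modulo 3.
So $L_k$ is even. Finally $\ker(\cl)=L_k\cap W=X_k^\#$, because $L_k$ is
unimodular.
\end{proof}

Acting on both components, $\tilde G$ preserves $L_1$ and $G$ preserves $L_2$.
We call $\cl(w)$ the \emph{class} of $w\in X_k$.

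\begin{lemma}\label{crit}
Assume that $\min(I_k)\geq6$. Then $X_k$ has $30240$ minimal vectors, and they
have $Q=5/3$. If none of them has its class in $R$, then $L_k$ is extremal.
\end{lemma}

\begin{proof}
The first statement is Corollary \ref{count}. Let $(w,y/\sqrt3)\in L_k$ be
non-zero with $Q(w)+Q(y)/3\leq2$. If $w=0$ then $y\in3E$, and if $y=0$ then
$w\in I_k$. Both are impossible. So $Q(w)=5/3$ and $y$ is a root.
\end{proof}

\subsection{The minimum of $L_1$}

\begin{lemma}\label{I1}
$\min(I_1)\geq6$.
\end{lemma}

\begin{proof}
Let $0\neq z\in I_1$ with $Q(z)\leq2$. Since
$\Omega_1^\#=\Omega+\{(a)_i\mid a\in\lambda^{-1}E\}$, all differences $z_i-z_j$
lie in $E$. From $S(z)=0$ we get
$$\sum_{i<j}Q(z_i-z_j)=7Q(z)\in\{7,14\}.$$
The relation $\sum\gamma_iz_i=0$ remains true when the same vector is
subtracted from all blocks. It shows that the blocks take at least three
values. At most 14 differences are non-zero, so there are exactly three values,
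with multiplicities $(5,1,1)$ or $(4,2,1)$. Subtract the most frequent value
and call the other two $a$ and $b$.

In the first case $\gamma_ia+\gamma_jb=0$ and $5Q(a)+5Q(b)+Q(a-b)=14$. The
first equation gives $Q(a)=Q(b)$, and then the second gives $Q(a)=1$ and
$b=-a$. But $\gamma_i-\gamma_j$ is invertible. In the second case $a$ and $b$
are roots with $(\gamma_i+\gamma_j)a=-\gamma_lb$. The two sides have $Q=5/7$
and $Q=3/7$, again a contradiction.
\end{proof}

\begin{theorem}\label{L1}
The lattice $L_1$ is extremal.
\end{theorem}

\begin{proof}
We list all 30240 minimal vectors of $X_1$.

{\bf (A)} For a root $r$ and $i<j$ let $x=x(r,i,j)$ have the blocks
$x_j=-x_i=(\Gamma_i-\Gamma_j)r$ and no others. Then $S(x)=0$ and $\mu(x)=r$, so
$\pr x$ is minimal by (\ref{proj}), and its class is $\lambda r+3E$. The vector
$\pr x$ determines $r$ and hence $x$. This gives $240\cdot21=5040$ minimal
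vectors, and by (\ref{disjoint}) their classes are not in $R$.

{\bf (B)} Consider the vectors
\begin{align*}
x^{(1)}&=(0,\ e_6-e_M,\ 0,\ [156],\ 0,\ -[3PM],\ -[134]),\\
x^{(2)}&=(0,\ e_6-e_M,\ [016],\ [256],\ 0,\ 0,\ e_5-e_3),\\
x^{(3)}&=(-[02M],\ 0,\ 0,\ 0,\ e_3-e_4,\ [136],\ e_P-e_0).
\end{align*}
The table gives $S$, $\mu$, $\nu$ and the vectors $a_i=3x_i+\Gamma_i\mu(x)$. In
it, $\bar n$ stands for $-n$.
{\small
$$\begin{array}{c|c|c|c}
&x^{(1)}&x^{(2)}&x^{(3)}\\ \hline
S&\lambda[45P]&\lambda[45P]&-\lambda[035]\\
\mu&(1,3,0,0,0,0,0;1,1)&(\bar1,1,\bar1,\bar1,\bar2,0,0;1,0)&(1,0,\bar1,1,0,\bar1,1;2,0)\\
\nu&(\bar3,1,4,2,\bar2,2,\bar4;1,\bar1)&(1,\bar1,3,3,\bar4,0,\bar2;1,\bar4)&(2,3,\bar2,0,1,0,\bar4;\bar1,\bar5)\\ \hline
a_0&(1,0,0,\bar1,0,\bar1,2;\bar1,0)&(0,0,0,\bar2,1,\bar1,1;0,1)&(\bar2,0,\bar1,1,0,0,1;1,0)\\
a_1&(1,0,\bar1,0,1,0,4;\bar1,\bar1)&(0,1,0,\bar1,1,1,3;\bar1,\bar1)&(\bar1,0,0,0,\bar1,1,1;1,2)\\
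a_2&(0,0,\bar1,\bar1,1,0,2;1,1)&(0,1,\bar2,\bar2,0,\bar1,2;\bar1,0)&(\bar2,\bar1,1,0,\bar1,\bar1,1;0,0)\\
a_3&(0,1,\bar2,\bar2,0,0,2;\bar1,\bar1)&(\bar1,\bar1,0,\bar2,0,1,1;\bar1,0)&(\bar1,\bar1,0,1,1,0,1;0,2)\\
a_4&(2,0,\bar1,\bar1,1,1,1;0,0)&(0,1,\bar1,\bar1,2,1,1;0,0)&(\bar1,\bar1,0,1,\bar3,\bar1,1;0,1)\\
a_5&(2,0,\bar1,\bar2,0,0,2;\bar2,\bar2)&(0,\bar1,\bar2,\bar1,0,0,1;\bar1,1)&(\bar1,0,0,2,\bar1,0,3;0,0)\\
a_6&(1,\bar2,\bar1,\bar2,\bar1,0,2;0,0)&(\bar1,1,\bar1,\bar3,1,2,1;\bar1,1)&(\bar3,\bar1,0,0,\bar1,0,2;2,1)
\end{array}$$}%
So $x^{(l)}\in\Omega_1$, and $w^{(l)}=\pr x^{(l)}$ has
$Q=4-\frac77-\frac{28}{21}=\frac53$. In each column the coordinates of $\nu$
take three values modulo 3. Hence no vector in the $\tilde G$-orbit of
$w^{(l)}$ has its class in $R$. The class of $w^{(l)}$ is not in $\lambda R$
either: a vector with $Q=4$ that is congruent to a root $r$ modulo $3E$ equals
$-2r$, and $\mu\notin2E$. So these orbits do not meet the set in (A).

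{\bf (C)} The blocks of $w=w^{(l)}$ satisfy $3(w_i-w_j)=a_i-a_j$. From the
table, $Q(a_i-a_j)=4$ except for the following pairs $ij$.
$$\begin{array}{c|l|c|l}
&Q=7&Q=10&\mbox{symmetries in }\Sym_7\\ \hline
w^{(1)}&12,\,14,\,16,\,36,\,56&25&\langle(16)(25)(34)\rangle\\
w^{(2)}&01,\,06,\,15,\,16,\,23,\,26,\,56&&\langle(05)\rangle\\
w^{(3)}&04,\,15,\,34,\,35,\,36,\,46,\,56&&\langle(36),\,(01)(45)\rangle
\end{array}$$
The three labelled graphs are pairwise non-isomorphic, so the three orbits are
distinct.

The stabiliser of $w^{(l)}$ in $\tilde G$ does not contain $-1$. It therefore
embeds into the group in the last column, and its image contains no
transposition or double transposition. Suppose that $w^{(3)}$ is fixed by a
lift of $(01)(36)(45)$. This lift anticommutes with $\lambda$, so
$$(a_0-a_2,\lambda(a_6-a_2))=-(a_1-a_2,\lambda(a_3-a_2)).$$
The left hand side is $2$ and the right hand side is $-14$. Hence the
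stabilisers of $w^{(2)}$ and $w^{(3)}$ are trivial, and that of $w^{(1)}$ has
order at most 2.

We have found at least $5040+5040+10080+10080=30240$ minimal vectors, none with
class in $R$. Now apply Lemmas \ref{I1} and \ref{crit}.
\end{proof}

\subsection{The minimum of $L_2$}

Define elements of $D$ by
$$\vartheta=\lambda+2\Gamma,\qquad\omega=\tfrac12(-1+\vartheta),\qquad\pi=2+\vartheta .$$
Then $\vartheta^2=-3$ and $\vartheta\Gamma=-\Gamma\vartheta$. So $\omega$ acts
on each block $E$ of $\Omega$ as an isometry of order 3 without eigenvalue 1,
and $\pi$ multiplies $Q$ by 7. We have
$$S(\vartheta x)=\lambda S(x)+2\Psi(x),\qquad
\Psi(\vartheta x)=2S(x)-\lambda\Psi(x),\qquad\nu(\vartheta x)=3\Psi(x).$$
Hence $\vartheta$ preserves $\Omega_2$, and so does $\omega$, as
$[\Omega:\Omega_2]$ is odd. Moreover $(1-\omega)X_2=\vartheta X_2\subseteq I_2$.
If we let $\omega$ act trivially on the second component, then
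$$H=\langle\omega\rangle\times G\leq\Aut(L_2),\qquad|H|=15120 .$$

\begin{lemma}\label{perfect}
In each block, the vectors with $Q\leq2$ form a system of representatives for
$E/\pi E$.
\end{lemma}

\begin{proof}
There are $1+240+2160=7^4$ such vectors. Suppose that two distinct ones satisfy
$a-b=\pi r$. Then $r$ is a root, $Q(a)=Q(b)=2$ and $(a,\pi r)=7$. The
projection of $a$ to the plane of $\Z[\omega]r\cong A_2$ lies in $A_2^\#$ and
has norm at most 4, hence at most $8/3$. So
$(a,\pi r)^2\leq14\cdot\frac83<49$, a contradiction.
\end{proof}

We have $\Omega_2^\#=\Omega+\{((1-\Gamma_i)a)_i\mid a\in\lambda^{-1}E\}$ and
$\pi(1-\Gamma)=(1+\Gamma)\lambda$. Therefore
$$\pi\Omega_2^\#=\pi\Omega+\{((1+\Gamma_i)a)_i\mid a\in E\}\subseteq\Omega .$$
The group $C=\pi\Omega_2^\#/\pi\Omega\cong\F_7^4$ projects isomorphically onto
$E/\pi E$ in every block. By Lemma \ref{perfect} each $c\in C$ has a unique
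representative $y(c)$ all of whose blocks have $Q\leq2$.

\begin{lemma}\label{orbits}
The group $H$ has two orbits on $C\setminus\{0\}$, of lengths $720$ and $1680$.
In the short orbit, all blocks of $y(c)$ have $Q=2$ and $y(c)\in W^\perp$. In
the long orbit, one block of $y(c)$ is a root and the other six have $Q=2$.
\end{lemma}

\begin{proof}
The element $\omega$ acts on $C$ as the scalar 2, so $\langle-\omega\rangle$
acts as $\F_7^*$. We therefore consider $\Alt_7$ acting on the 400
one-dimensional subspaces. A lift of an involution is annihilated by $\Phi_4$.
An element of order 5 fixes a block and so is annihilated on $C$ by $\Phi_5$.
Neither polynomial has a root in $\F_7$. So the stabilisers have order 1, 3, 7,
9 or 21, and the orbit lengths are 120, 280 or at least 360. The only
possibility is $400=120+280$.

Let $\rho(c)$ be the number of blocks of $y(c)$ that are roots. It is constant
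on orbits and $\sum_c\rho(c)=7\cdot240=1680$. Hence $\rho=0$ on the short orbit
and $\rho=1$ on the long one. For a root $r$, all blocks of
$((1+\Gamma_i)r)_i\in W^\perp$ have $Q=2$. So this vector is $y(c)$ for some
$c$ in the short orbit.
\end{proof}

\begin{lemma}\label{I2}
$\min(I_2)\geq6$.
\end{lemma}

\begin{proof}
Let $0\neq z\in I_2$ with $Q(z)\leq2$. Then $Y=\pi z\in W$ has
$Q(Y)\in\{7,14\}$. Let $c$ be its image in $C$. If $c=0$, then $z\in\Omega$ has
at most two non-zero blocks, contrary to (\ref{three}). If $c$ is in the short
orbit, then $Y=y(c)\in W^\perp$, which is absurd.

So $c$ is in the long orbit and $Q(y(c))=13$. Then $Y$ differs from $y(c)$ in
exactly one block $j$, where $Q$ is larger by 1. By Lemma \ref{perfect} this is
not the block in which $y(c)$ has a root. The stabiliser of $c$ in $H$ has
order 9 and maps onto a Sylow 3-subgroup of $\Alt_7$. It fixes only one block,
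which must be the one with the root. So it contains an element $h$ that moves
$j$. Since $h$ fixes $y(c)$, the vector $hY-Y\in W$ has exactly two non-zero
blocks, contrary to (\ref{three}).
\end{proof}

\begin{lemma}\label{free}
A minimal vector $w$ of $X_2$ with $\cl(w)\in R$ has trivial stabiliser in $H$.
\end{lemma}

\begin{proof}
Let $h=\omega^\epsilon g$ with $g\in G$ have prime order and fix $w$. Then
$g\neq1$ and $g$ fixes a root, so $g$ has cycle type $7$ or $3^2$. The vector
$Y=\pi\vartheta w\in\pi I_2\subseteq W\cap\Omega$ is fixed by $h$, and
$Q(Y)=35$.

Let $h$ have order 7. The image $c$ of $Y$ in $C$ is fixed by $h$, so it is
zero or in the short orbit. Write $Y=y+\pi u$ with $y=y(c)\in W^\perp$ and
$u\in\Omega$. Both $y$ and $u$ are fixed by $h$, so $Q(u)$ and $(u,y)$ are
divisible by 7. Now
$$0=(Y,\pi y)=4Q(y)+7(u,y)$$
excludes $Q(y)=14$. Hence $y=0$ and $Q(u)=5$, a contradiction.

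Let $h$ have order 3 and let $i$ be the block that it fixes. Then
$Q(Y_i)\equiv35\equiv2\pmod3$. If $h=g$, then $S(Y)=0$ gives
$Y_i\in(1+g+g^2)E$, so $Q(Y_i)\equiv0\pmod 3$. Otherwise
$h=\frac12(-1\pm\vartheta)g$. On block $i$ the map $\vartheta g$ has trace 0,
because $\Gamma_i$ conjugates it to its negative. So $h$ has trace $-1$ on this
block. Its fixed lattice in $E$ is even and 3-elementary of dimension 2, hence
isometric to $A_2$. But $Q\not\equiv2\pmod3$ on $A_2$.
\end{proof}

\begin{theorem}\label{L2}
The lattice $L_2$ is extremal.
\end{theorem}

\begin{proof}
Suppose not. By Lemmas \ref{I2}, \ref{crit} and \ref{free}, at least 15120
minimal vectors of $X_2$ have their class in $R$. For $g\in\tilde G\setminus G$
we have
$$(S+\Psi)(\Gamma gx)=-g(S+\Psi)(x),\qquad
\nu(\Gamma gx)\equiv-\lambda g\nu(x)\pmod{3E}\qquad(x\in\Omega).$$
So $\Gamma g$ is an automorphism of $X_2$, and it produces 15120 minimal
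vectors with class in $\lambda R$. By (\ref{disjoint}) and Lemma \ref{crit},
every minimal vector then has its class in $R\cup\lambda R$.

Now take
$$x=(e_P-e_1,\ e_P-e_M,\ 0,\ 0,\ 0,\ 0,\ [6PM]).$$
Here $S(x)=3e_P+e_6-e_1$ and $\Psi(x)=3e_M+e_1-e_6$. Their sum is
$\lambda(e_M-e_P)$, so $x\in\Omega_2$. We find
$$\nu(x)=(-2,1,2,0,0,2,-3;2,1),\qquad\lambda\nu(x)=(-4,-9,4,0,0,4,5;2,-5),$$
and $Q(\pr x)=3-\frac57-\frac{13}{21}=\frac53$. The coordinates of both
displayed vectors take three values modulo 3. As $\lambda^2\equiv-1\pmod 3$,
the class of the minimal vector $\pr x$ lies neither in $R$ nor in $\lambda R$.
This is a contradiction.
\end{proof}

\subsection{Distinguishing the lattices}

By \cite[Section 3.2]{N13} the automorphism groups of $P_{48p}$, $P_{48q}$ and
$P_{48n}$ are $(\SL_2(23)\times\Sym_3):2$, $\SL_2(47)$ and
$(\SL_2(13){\sf Y}\SL_2(5)).2^2$. None of them involves $\Alt_7$. By
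\cite[Section 3]{N14} the Sylow 2-subgroups of $\Aut(P_{48m})$ are isomorphic
to $D_8{\sf Y}C_4$, which has exponent 4, whereas $G$ has elements of order 8.
So $L_1$ and $L_2$ are new, and it remains to show that $L_1\not\cong L_2$.

The character of $G$ on $V$ is $\xi+\bar\xi$, where $\xi$ has degree 4 and
character field $\Q(\sqrt{-7})$. If $g\in G$ fixes $f(g)$ blocks, then
\begin{equation}\label{trace}
\mbox{trace}_W(g)=(f(g)-2)\,\mbox{trace}_V(g).
\end{equation}
Since $W$ is a $D$-module, this character is $2\psi$ with $\psi$ of degree 20.
The faithful irreducible characters of $G$ have degrees 4, 14, 20 and 36, and
$\psi$ vanishes on elements of order 5. So $\psi$ is irreducible, and $V$ and
$W$ are the only proper non-zero $\Q G$-submodules of $\Q L_k$.

\begin{prop}\label{reducible}
The group $\mathcal A=\Aut(L_2)$ acts reducibly on $\Q L_2$.
\end{prop}

\begin{proof}
We argue as in \cite[Section 3.2]{N13}. Suppose that $\mathcal A$ is
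irreducible, and let $N$ be a normal subgroup. The orbits of $G$ on the
isotypic components of the $\Q N$-module $\Q L_2$ have lengths dividing 40 or
48. No proper subgroup of $G$ has such an index. So the components are
$G$-invariant, and as they have equal dimension, there is only one. In
particular all abelian normal subgroups of $\mathcal A$ are cyclic.

The eigenvalues of $\omega$ have multiplicities $8,20,20$. Hence
\begin{itemize}
\item[$(*)$] $\omega$ centralises no subgroup all of whose complex irreducible
constituents have degree divisible by 8.
\end{itemize}
The group $G$ does not centralise the generalised Fitting subgroup of
$\mathcal A$, which leaves two cases.

{\bf (A)} $G$ does not centralise some $O_p(\mathcal A)$. By Ph.~Hall's theorem
\cite[III.13.10]{Hup}, $O_p(\mathcal A)$ has a characteristic subgroup $N$ of
index at most 2 that is a central product of a cyclic group and an extraspecial
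group $p^{1+2n}$, $n\geq0$. The constituents of $N$ have degree $p^n$, so $p^n$
divides 48. The perfect group $G$ acts non-trivially on the symplectic space
$N/Z(N)$. So $p=2$ and $n\in\{3,4\}$.

If $n=4$, the representation of $G$ is a tensor product of projective
representations of degrees 16 and 3. The second factor is trivial, which
contradicts the fact that $\xi$ has multiplicity one. If $n=3$, we use that
elements of order 7 in $\Sp_6(2)$ generate their own centraliser. So $\omega$
centralises $N/Z(N)$ and hence $N$, contrary to $(*)$.

{\bf (B)} $G$ does not centralise some quasisimple subnormal subgroup $T$. The
product of the degrees of all quasisimple subnormal subgroups divides 48. So
there are at most five of them, and $G$ normalises each one. By Schreier's
conjecture $G$ induces inner automorphisms on $T$, so $T$ contains a perfect
central extension $T_0$ of $\Alt_7$. In particular $T$ has degree at least 4.
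There are at most two such $T$, and so $\omega$ normalises $T$.

The character of $T$ is $e$ times the sum of the Galois conjugates of an
irreducible character $\chi$. By \cite[Section 4.1]{N13} an element of order 7
in $T_0$ has trace $-8$ or $-1$ on $L_2$. In the first case it has no
eigenvalue 1. The character table of $6.\Alt_7$ then shows that all
constituents of $T_0$ have degree 6 and that elements of order 5 have trace 8.
They are of type $5$-$(8,16)$-$8$, and \cite[Theorem 3.2]{N14} gives
$L_2\cong P_{48m}$, which we have excluded.

So the trace is $-1$ and $e=1$. Then the centraliser of $T$ is abelian, and
$G\leq T$. As $\xi$ has multiplicity one, $\chi$ is rational of degree 48 or
has degree 24 and character field $\Q(\sqrt{-7})$. By the tables of Hiss and
Malle \cite{HM}, a quasisimple group that contains $2.\Alt_7$ and has such a
faithful character is $2.\Alt_8$, $2.\Sp_6(2)$ or $\Sp_4(7)$. None of these has
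an automorphism of order 3 that centralises $2.\Alt_7$. For the first two, look
at an element of order 7. In the third, $2.\Alt_7$ is absolutely irreducible on
$\F_7^4$. So $\omega$ centralises $T$, contrary to $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{new}]
By Proposition \ref{reducible}, an isometry $L_1\to L_2$ would preserve $W$ and
hence map $X_1$ onto $X_2$. Every minimal vector $w$ of $X_2$ is congruent
modulo $X_2^\#$ to the minimal vector $\omega w$, and $(w,\omega w)=-5/3$. By
the proof of Theorem \ref{L1}, the minimal vectors of $X_1$ of class
$\lambda r+3E$, for a root $r$, are the 21 vectors $\pr x(r,i,j)$. Two distinct
vectors $x(r,i,j)$ have inner product 1 or 0, so their projections have inner
product $1/3$ or $-2/3$. Hence $X_1\not\cong X_2$ and $L_1\not\cong L_2$.
\end{proof}

\section{Automorphisms of prime order}\label{prime}

\begin{proof}[Proof of Theorem \ref{types}]
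The table in \cite[Section 2]{N14} allows only the fourteen types of the
theorem and the types $3$-$(14,20)$-$14$ and $3$-$(13,22)$-$13$. For the last
two, the fixed lattice does not exist by Corollary \ref{nofix}. The same table
gives examples for all the remaining types but three, and these three occur in
$\Aut(L_2)$.

Indeed, (\ref{trace}) gives the traces of the elements $g\in G$. The map
$\vartheta g$ has trace 0 on $W$, since $\Gamma$ conjugates it to its negative.
So $\mbox{trace}_W(\omega g)=-\frac12\mbox{trace}_W(g)$. For $g$ of prime order
we obtain the following table, in which the dimension $d$ of the fixed lattice
determines the type.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\sigma$&cycle type of $g$&trace on $W$&trace on $V$&$d$&type\\ \hline
$g$&$7$&$-2$&$1$&$6$&$7$-$(7,6)$-$5$\\
$g$&$3$&$-8$&$-4$&$8$&$3$-$(20,8)$-$8$\\
$\omega g$&$3^2$&$1$&$2$&$18$&$3$-$(15,18)$-$15$\\ \hline
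\end{tabular}
\end{center}
These are the three missing types.
\end{proof}

\begin{rem}
The 2012 preprint version of \cite{N13} also lists the type $5$-$(7,20)$-$7$,
which is absent from \cite{N14}. Lemma \ref{residue} excludes it as follows.
Let $K$ be the orthogonal complement of the fixed lattice. For $x\in K^\#$ the
vectors $(1-\sigma^k)x$ lie in $K$, and
$\sum_{k=1}^4Q((1-\sigma^k)x)=10Q(x)$. So $\theta_{K'}=1+O(q^6)$. Let
$\mathcal E=1+6q+18q^2+24q^3+42q^4+6q^5+\dots$ be the Eisenstein series of
weight 2 for $\Gamma_0(5)$. For $F=\mathcal E\,\eta_{-5,-23}$ the lemma would
give $3535=5\cdot455$.
\end{rem}

\section{Lattices with an automorphism of given order}\label{given}

We use the following result of Gross and McMullen \cite{GM}, in the form given
by Bayer-Fluckiger and Taelman \cite{BT}. If an automorphism of an even
unimodular lattice has characteristic polynomial $\Phi_m^e$ with $m>2$, then
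$\Phi_m(1)^e$ is a square. This excludes $\Phi_{16}^3$ and $\Phi_{32}^3$.

\begin{proof}[Proof of Theorem \ref{order}]
Let $g\in G$ have order 7. By the table in Section \ref{prime}, its
characteristic polynomial is $\Phi_7^6\Phi_1^4$ on $W$ and $\Phi_7\Phi_1^2$ on
$V$. So $\omega g\in\Aut(L_2)$ has the polynomial stated in the theorem.

Now let $\varphi(m)>12$ and assume that $L$ is none of $P_{48p}$, $P_{48q}$,
$P_{48n}$, $P_{48m}$. We must show that $\sigma$ has one of the three excepted
polynomials. By \cite{N13} we have $\varphi(m)\leq24$. If $m\equiv2\pmod4$, we
replace $\sigma$ by $\sigma^2$; we shall see that odd orders are impossible.
Theorem \ref{types} then leaves
$$m\in\{23,25,27,33,35,39,45\}\cup\{32,40,44,48,52,56,60,72,84\}.$$
For a prime $p\mid m$ let $F_p$ be the fixed space of $\sigma^{m/p}$ and
$d_p=\dim F_p$. The type $5$-$(8,16)$-$8$ occurs only for $P_{48m}$
\cite[Theorem 3.2]{N14}. So Theorem \ref{types} gives
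\begin{equation}\label{dims}
d_3\leq18,\quad d_5\leq8,\quad d_7\leq6,\quad d_{11}=8,\quad d_{13}=0,\quad d_{23}=4 .
\end{equation}

{\bf (A)} We show that $\sigma^{m/2}=-1$ if $m$ is even. Suppose not. By
\cite[Section 4.1]{N13} the fixed lattices of $\pm\sigma^{m/2}$ are
$\sqrt2U_\pm$, where $U_\pm$ is the Leech lattice or the odd Leech lattice.
Their discriminant groups $U_+/2U_+$ and $U_-/2U_-$ are isomorphic
$\langle\sigma\rangle$-modules.

The element $\tau=\sigma^{m/4}$ has square $-1$ on $U_-$, so these modules are
free over $\F_2[\tau]\cong\F_2C_2$. On $U_+$ the element $\tau$ is an
involution, and its fixed lattice is therefore $(1+\tau)U_+=\sqrt2U$ with $U$
unimodular of dimension 12. As $\min U\geq2$, we have $U\cong D_{12}^+$.
Comparing Brauer characters modulo 2, the character of the odd part of
$\langle\sigma\rangle$ on each of $U_\pm$ is twice its character on $U$.

Automorphisms of odd order of $D_{12}^+$ are conjugate to permutations of the
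12 coordinates. So for odd $p$, the number $d_p/4$ counts the cycles of such a
permutation. This gives $d_5\geq16$, $d_7\geq24$ and $d_{13}=48$ for the primes
that divide $m$, and $d_3\geq24$ if $9\mid m$. By (\ref{dims}) only
$m\in\{32,44,48\}$ remains.

Now $\Aut(U_-)$ is $2.Co_1$ or the monomial group $2^{12}.M_{24}$. Neither has
an element of order 44. If $m=32$ or $48$, then $\sigma^{m/16}$ has
characteristic polynomial $\Phi_{16}^3$ on $U_-$. For the Leech lattice this
was excluded above. For the odd Leech lattice it would require an element of
cycle type $8^3$ in $M_{24}$, and there is none. So $d_2=0$.

{\bf (B)} We show that the multiplicity $e$ of $\Phi_m$ in the characteristic
polynomial of $\sigma$ is at least 2. The kernel of $\Phi_m(\sigma)$ is the
orthogonal complement of $\sum_pF_p$, so
$$e\,\varphi(m)\geq48-\sum_{p\mid m}d_p .$$
By (\ref{dims}) and (A) this gives $e\geq2$ unless $m=84$ or $m=45$.

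If $m=84$, then $\sigma^{21}$ has square $-1$. The fixed lattice for the type
$7$-$(7,6)$-$5$ is $\sqrt7A_6^\#$, and its automorphism group
$\{\pm1\}\times\Sym_7$ contains no such element. So $d_7=0$ and $e\geq2$.

Let $m=45$ and $e=1$, so that $\dim(F_3+F_5)=24$. Since 6 divides $48-d_3$, we
get $d_3=18$, $d_5=8$ and $\dim(F_3\cap F_5)=2$. Put $K=L\cap F_3$ and
$I=L\cap F_3^\perp$. The element $\sigma^{15}$ has type $3$-$(15,18)$-$15$, so
$$K^\#/K\cong I^\#/I=I^\#/(1-\sigma^{15})I^\# .$$
The element $\sigma^9$ of order 5 has a 6-dimensional fixed lattice in $I^\#$,
and hence a 3-dimensional fixed space on the right hand side. On the left hand
side its fixed space has dimension at most 2. This contradiction gives
$e\geq2$.

{\bf (C)} If $e=2$, then $\sigma$ is semilarge, and by \cite{KN} $L$ is one of
the four lattices that we excluded. So $e=3$ and $\varphi(m)=16$. As
$\Phi_{32}^3$ is impossible, the characteristic polynomial is $\Phi_{40}^3$,
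$\Phi_{48}^3$ or $\Phi_{60}^3$.
\end{proof}

\end{document}
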